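\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}

\title{Classification of positional mean-payoff conditions\\ in infinite arenas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\newtheorem{fact}{Fact}

\newcommand{\avg}{\mathsf{avg}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\Bnd}{\mathsf{Bnd}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\maketitle

\begin{abstract}
We consider winning conditions that depend only on the cluster points of the running average of bounded vector weights. They include all Boolean combinations of mean-payoff conditions. We show that such a condition admits finite-memory strategies in infinite arenas if and only if it admits positional ones, and that this happens exactly for unions of one-dimensional conditions ``$\limsup<0$''. We also characterize the conditions with locally finite memory. As an application, we settle two questions of Kopczy\'{n}ski about geometrical conditions.
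\end{abstract}

\section{Introduction}

Two classical families of games on graphs can be won without any memory: parity games~\cite{zielonka} and mean-payoff games~\cite{em}. For parity games this holds in graphs of any size. For mean-payoff games in infinite graphs, the answer depends on details that are invisible in finite ones, such as the choice between $\limsup$ and $\liminf$. With several weights per edge, the number of possible variants becomes infinite. We determine which of them can be won without memory, and which with finite memory.

Our games are turn-based, deterministic and of infinite duration. The two players, Eve and Adam, push a token along the edges of a directed graph, the \emph{arena}, which may be infinite. Each node belongs to one of them, and the owner selects the next edge. Edges carry colors from a set $C$. Eve wins if the resulting sequence of colors lies in a given \emph{winning condition} $W\subseteq C^\omega$.

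A strategy of Eve is \emph{optimal} if it wins from every node from which she can win at all. It has \emph{finite memory} if it can be implemented by a finite automaton reading the edges of the play. It is \emph{positional} if one state is enough. Following Casares and Ohlmann~\cite{co}, we also allow automata with infinitely many states, of which only finitely many occur at each node. Such strategies have \emph{locally finite memory}. We say that $W$ is positional (has finite memory, has locally finite memory) over a class of arenas if each arena of the class has an optimal strategy of this kind. Adam's strategies are never restricted.

\subsection*{Kopczy\'{n}ski's geometrical conditions}

From now on, colors are vectors. We fix a set $C\subseteq\mathbb{R}^d$ with at least two elements whose convex hull $P$ is a polytope. The main examples are finite sets and the cube $[0,1]^d$. For $w=w_0w_1\ldots\in C^\omega$, let $\Acc(w)\subseteq P$ be the set of cluster points of the sequence $(w_0+\dots+w_{n-1})/n$. In 2006, Kopczy\'{n}ski~\cite{kop06} introduced, for $C=[0,1]^d$, the \emph{geometrical conditions}
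\[
\WF(A)=\{w\mid \Acc(w)\subseteq A\},\qquad
\WF'(A)=\{w\mid \Acc(w)\cap A\neq\varnothing\},
\]
where $A\subseteq P$. Call $A$ \emph{co-convex} if $P\setminus A$ is convex. Kopczy\'{n}ski proved that $\WF'(A)$ is positional over finite arenas when $A$ is co-convex, and that $\WF(A)$ is positional over all arenas when $A$ is an open half-space. He left the following cases open~\cite{kop06,thesis}.

\begin{question}\label{q:finite}
Is $\WF(A)$ positional over finite arenas for every co-convex $A$?
\end{question}

\begin{question}\label{q:infinite}
Is $\WF(A)$ positional over all arenas for every open co-convex $A$?
\end{question}

An open co-convex set is a union of open half-spaces. Nevertheless, Question~\ref{q:infinite} is not about unions of winning conditions, because $\WF(A_1\cup A_2)$ can be larger than $\WF(A_1)\cup\WF(A_2)$.

Since then, the one-dimensional threshold conditions have been analyzed one by one. Ohlmann and Skrzypczak~\cite{os} showed that ``$\limsup<0$'' is positional over all arenas even for unbounded integer weights, whereas the three variants with $\liminf$ or with $\le$ are not. Lower bounds against finite memory for such variants appear in~\cite{brv,bose}. In several dimensions, the known results mostly concern finite arenas. There, a conjunction of mean-payoff conditions may need infinite memory, while a disjunction is positional~\cite{velner6}. For arbitrary Boolean combinations, which were studied as languages in~\cite{alur}, it is undecidable who wins~\cite{velner}. To our knowledge, Questions~\ref{q:finite} and~\ref{q:infinite} have remained unanswered, and no characterization of the positional conditions was known in any of these multidimensional families.

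We give one for a class that contains all of them.

\begin{definition}
A set $W\subseteq C^\omega$ is an \textbf{average condition} if $\Acc(w)=\Acc(w')$ implies $w\in W\iff w'\in W$.
\end{definition}

No definability or measurability is assumed here. Call an arena \emph{binary} if it is countable and every node has at most two outgoing edges.

\begin{theorem}\label{t:positional}
For an average condition $W$, the following are equivalent:
\begin{enumerate}[(a)]
\item $W$ is positional over all arenas;
\item $W$ has finite memory over binary arenas;
\item $W$ is a union of conditions of the form
\[
\Big\{w \;\Big|\; \limsup_{n\to\infty}\frac{f(w_0)+\dots+f(w_{n-1})}{n}<0\Big\},
\qquad f\colon\mathbb{R}^d\to\mathbb{R}\text{ affine}.
\]
\end{enumerate}
\end{theorem}

Thus the half-space condition is, up to unions, the only source of positionality. Note that the memory in (b) may read edges rather than colors, and its size may depend on the arena. Still, if finitely many states always suffice, then one state does. For locally finite memory, half-spaces are replaced by convex sets. Here and below, ``open'' means open in $P$.

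\begin{theorem}\label{t:local}
For an average condition $W$, the following are equivalent:
\begin{enumerate}[(a)]
\item $W$ has locally finite memory over all arenas;
\item $W$ has locally finite memory over binary arenas;
\item $W$ is a union of conditions $\WF(U)$ with $U\subseteq P$ open and convex.
\end{enumerate}
\end{theorem}

For geometrical conditions we obtain the next statement. It answers Question~\ref{q:finite} positively and Question~\ref{q:infinite} negatively.

\begin{theorem}\label{t:geometric}
Let $C=[0,1]^d$ and $A\subseteq C$. Then $\WF(A)$
\begin{enumerate}[(a)]
\item is positional over finite arenas if and only if $A$ is co-convex;
\item has locally finite memory over all arenas if and only if $A$ is open and its connected components are convex;
\item is positional over all arenas if and only if $A$ satisfies the requirements of both (a) and (b).
\end{enumerate}
\end{theorem}

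The characterization is also effective.

\begin{corollary}\label{c:decide}
Given a finite $C\subseteq\mathbb{Q}^d$ and a Boolean combination of strict or non-strict $\limsup$ and $\liminf$ mean-payoff constraints with rational coefficients, one can decide whether it is positional over all arenas.
\end{corollary}

The main new content of Theorems~\ref{t:positional} and~\ref{t:local} is in the implications (b)$\Rightarrow$(c). The implications (c)$\Rightarrow$(a) are close to known closure properties~\cite{kop07,os,co}, and we prove them to keep the paper self-contained. A link between memory and convexity was found earlier by Lehrer and Solan~\cite{ls}: in a repeated matrix game, a closed set is approachable by finite automata if and only if it contains a convex approachable set.

After the definitions in Section~\ref{s:prel}, Section~\ref{s:avg} gives an example and collects facts about averages. Upper bounds are in Section~\ref{s:upper}, and the two lower bounds are in Sections~\ref{s:local} and~\ref{s:finite}. Theorem~\ref{t:geometric} and Corollary~\ref{c:decide} are derived in Section~\ref{s:cons}.

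\subsection*{Remaining open questions}

Over finite arenas, Theorem~\ref{t:geometric}(a) covers only the conditions $\WF(A)$. The class from Theorem~\ref{t:positional}(c) is too small there, as it misses ``$\limsup\le 0$''.

\begin{problem}
Characterize the average conditions that are positional over finite arenas.
\end{problem}

Bose et al.~\cite{bose} show that, in finitely branching arenas, ``$\limsup\ge0$'' can be won by strategies that remember only the number of moves made. By Theorem~\ref{t:local}, this condition does not have locally finite memory for $C=\{-1,1\}$. So such strategies lead to yet another class.

\begin{problem}
Characterize the average conditions for which a step counter suffices in finitely branching arenas.
\end{problem}

\section{Preliminaries}\label{s:prel}

\textbf{Notation.} Positions in words are numbered from $0$, and $w[i,j)$ stands for $w_i\ldots w_{j-1}$. The length of a finite word $u$ is $|u|$. The norm, the inner product and the distance $\dist$ in $\mathbb{R}^d$ are Euclidean, and $\conv$ denotes the convex hull. The diameter of $P$ is $D>0$. Note that the vertices of $P$ belong to $C$. Integer vectors are compared coordinatewise.

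\subsection{Arenas}

\begin{definition}
An \textbf{arena} consists of a non-empty set $V$ of nodes, partitioned into Eve's nodes and Adam's nodes, and a set of edges $E\subseteq V\times C\times V$ in which every node has an outgoing edge. It is \textbf{finite} if $V$ and $E$ are finite.
\end{definition}

A path \emph{spells} the sequence of the colors of its edges. Every node has a path of length $0$. When we add to an arena a path spelling a given word, its inner nodes are new. Their owner is irrelevant as long as they have one outgoing edge. In the pictures, circles are Eve's nodes, squares are Adam's nodes, and an arrow labeled by a word is a path spelling this word.

\subsection{Strategies}

A strategy of a player assigns an outgoing edge to every finite path that ends in a node of this player. A \emph{play} with a strategy $S$ is a finite or infinite path in which this player always moves as $S$ prescribes. A strategy of Eve \emph{wins from} $v$ if all infinite plays with it from $v$ spell words in $W$. For Adam, they must spell words outside $W$.

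Kopczy\'{n}ski's notion of a \emph{half-positional} condition also requires that Adam wins from all nodes from which Eve does not. Our upper bounds give this too, so the results hold under either convention.

\subsection{Memory structures}

A memory structure consists of a set $M$ of states, an initial state, and an update function $M\times E\to M$. Starting from the initial state, it reaches some state on every finite path. A strategy $S$ of Eve is \emph{based} on this structure if its move after a path depends only on the last node and on this state. Then $S$ has finite memory if $M$ is finite, and is positional if $|M|=1$. It has locally finite memory if, for every node $v$, the finite plays with $S$ that end in $v$ lead to only finitely many states.

\section{Average Conditions}\label{s:avg}

We start with an example. It already answers Question~\ref{q:infinite}, and it shows in a simple form the mechanism of Section~\ref{s:local}.

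\begin{fact}
Let $C=[0,1]^2$ and $A=\{(x,y)\in C\mid\min(x,y)<1/4\}$. Then $A$ is open and co-convex, but $\WF(A)$ does not have locally finite memory over all arenas.
\end{fact}

\begin{proof}
The complement of $A$ is the square $[1/4,1]^2$. Take an arena with one node $h$ of Eve and the following three paths for every $n\ge1$.
\begin{center}
\begin{tikzpicture}[>=stealth]
\node[draw,circle] (h) at (0,0) {$h$};
\node[draw,minimum size=8mm] (a) at (5,0) {$a_n$};
\draw[->,thick] (h) -- node[above]{$(0,0)^n$} (a);
\draw[->,thick] (a) to[bend right=45] node[above]{$(1,0)^{2n}$} (h);
\draw[->,thick] (a) to[bend left=45] node[below]{$(0,1)^{2n}$} (h);
\end{tikzpicture}
\end{center}
Eve wins from $h$ by choosing $n=5t+1$ when $t$ moves have been made. Indeed, at $a_n$ both coordinates of the average are then at most $1/6$. One of them does not grow until Adam's next choice. So their minimum never exceeds $1/6$.

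A strategy with locally finite memory uses only finitely many values of $n$. Against it, Adam always increases the coordinate with the smaller sum. The difference of the two sums stays bounded, and at $h$ they add up to $2/3$ of the number of moves. Hence the averages converge to $(1/3,1/3)\notin A$.
\end{proof}

For a non-empty finite word $u$, let $\avg(u)\in P$ be the average of its letters. By a \emph{subword} we mean a non-empty subsequence, not necessarily contiguous.

\begin{lemma}\label{l:mix}
Let $Z\subseteq P$ be non-empty and convex. Suppose that all but at most $r$ positions of a non-empty word $u$ can be partitioned into subwords whose averages lie in $Z$. Then $\dist(\avg(u),Z)\le Dr/|u|$.
\end{lemma}

\begin{proof}
We have $\avg(u)=(1-\lambda)z+\lambda p$ with $z\in Z$, $p\in P$ and $0\le\lambda\le r/|u|$.
\end{proof}

We note two consequences, both for a one-point $Z$. First, the distance between $\avg(w[0,n))$ and $\avg(w[0,n+1))$ tends to $0$. As for any bounded sequence with this property, the set of cluster points $\Acc(w)$ is non-empty, compact and connected. Second, $\Acc(w)$ does not change if we insert letters into $w$ so that only $o(n)$ of the first $n$ letters of the new word are inserted ones. In particular, average conditions are prefix-independent, that is, invariant under adding and deleting finite prefixes.

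\begin{lemma}\label{l:words}
\begin{enumerate}[(a)]
\item Every convex combination of $\avg(u_1),\dots,\avg(u_m)$ with rational coefficients is the average of a non-empty word of the form $u_1^{k_1}\cdots u_m^{k_m}$.
\item For every $y\in P$ and $\eps>0$, every finite word has arbitrarily long extensions whose averages are within $\eps$ of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), if the coefficients are $\lambda_i$, take $k_i=N\lambda_i/|u_i|$ with $N>0$ making all these numbers integral. For (b), apply (a) to the vertices of $P$ to get a word with average within $\eps/2$ of $y$, and append many copies of it.
\end{proof}

A \emph{cap} is a set $H=\{x\in P\mid f(x)<0\}$ with $f$ affine. Since $\limsup_n f(\avg(w[0,n)))$ is the maximum of $f$ on $\Acc(w)$, the conditions displayed in Theorem~\ref{t:positional}(c) are exactly the conditions $\WF(H)$ for caps $H$. The next lemma is a finite form of the separation argument behind Blackwell's approachability theorem~\cite{blackwell}.

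\begin{lemma}\label{l:caps}
Let $Z\subseteq U\subseteq P$, where $Z$ is non-empty, compact and convex, and $U$ is open. There are caps $H_1,\dots,H_m\supseteq Z$ and a compact convex set $Z'\subseteq U$ with the following property: for all $y_1\in H_1,\dots,y_m\in H_m$, some convex combination of $y_1,\dots,y_m$ with rational coefficients lies in $Z'$. In particular, $H_1\cap\dots\cap H_m\subseteq U$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ such that $Z'=\{x\in P\mid\dist(x,Z)\le3\eps\}$ is contained in $U$. Choose unit vectors $\theta_1,\dots,\theta_m$ such that every unit vector is within $\eps/D$ of one of them. Let $z_i$ maximize $\langle\theta_i,\cdot\rangle$ on $Z$, and put
\[
H_i=\{x\in P\mid\langle\theta_i,x-z_i\rangle<\eps\}\supseteq Z.
\]
Take any $y_i\in H_i$ and let $Y=\conv\{y_1,\dots,y_m\}$. Suppose that $\dist(Y,Z)>2\eps$. Let $\theta$ be the unit vector in the direction of the shortest vector of the compact convex set $Y-Z$. Then $\langle\theta,y-z\rangle>2\eps$ for all $y\in Y$ and $z\in Z$. But if $\|\theta-\theta_i\|\le\eps/D$, then
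\[
\langle\theta,y_i-z_i\rangle\le\langle\theta_i,y_i-z_i\rangle+\eps<2\eps,
\]
a contradiction. So some point of $Y$ is within $2\eps$ of $Z$. Approximating its coefficients by rational ones gives a point of $Z'$. For the last claim, take all $y_i$ equal.
\end{proof}

The last lemma says that a player who chooses from finitely many menus cannot prevent the opponent from steering the average.

\begin{lemma}\label{l:steer}
Let $J$ be a non-empty finite set. For $j\in J$, let $B_j$ be a set of non-empty finite words, and let $Q_j$ be the closed convex hull of their averages. Let $y_1,y_2,\ldots\in\bigcap_{j\in J}Q_j$ satisfy $\|y_{r+1}-y_r\|\to0$. Suppose that, infinitely many times, Eve names some $j\in J$ and Adam answers with a word from $B_j$. Then Adam can ensure that the concatenation $w$ of his answers has $\Acc(w)$ equal to the set of cluster points of $(y_r)$.
\end{lemma}

\begin{proof}
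By Lemma~\ref{l:words}(a), for all $j$ and $r$ there is a finite list of words from $B_j$ whose concatenation $s_{j,r}$ has average within $1/r$ of $y_r$. Put $L_r=\sum_{j\in J}|s_{j,r}|$.

Adam answers arbitrarily until at least $L_1$ letters are produced. Then he plays in phases $r=1,2,\ldots$ Let $h_r$ be the word produced before phase $r$. He will maintain $|h_r|\ge rL_r$. In phase $r$, he answers $j$ with the next word of the list for $s_{j,r}$, going through each list cyclically.

Let $u$ be a prefix of the output which extends $h_r$ and ends during phase $r$, possibly inside an answer. Its positions split into $h_r$, complete copies of the words $s_{j,r}$, and at most $L_r$ other positions. Lemma~\ref{l:mix} gives
\[
\|\avg(u)-y_r\|\le\frac1r+\frac{D(|h_r|+L_r)}{|u|}.
\]
So after finitely many answers the output has average within $2/r$ of $y_r$ and length at least $(r+1)L_{r+1}$. At this point Adam ends the phase.

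Now let $r\ge2$ and $\rho_r=2/(r-1)+\|y_r-y_{r-1}\|$. The averages of $h_r$ and of all $s_{j,r}$ are within $\rho_r$ of $y_r$. Applying Lemma~\ref{l:mix} again, we obtain for every $u$ as above
\[
\|\avg(u)-y_r\|\le\rho_r+\frac{DL_r}{|h_r|}\le\rho_r+\frac Dr.
\]
The right-hand side tends to $0$, and every phase is finite. Hence the averages of the prefixes of $w$ have the same cluster points as $(y_r)$.
\end{proof}

Applying the lemma to the single menu of all one-letter words, we get:
\begin{equation}\label{e:realize}
\parbox{0.85\textwidth}{every polygonal path in $P$, and every non-empty compact convex subset of $P$, equals $\Acc(w)$ for some $w\in C^\omega$.}
\end{equation}
Indeed, such a set can be swept again and again, more and more finely, with steps tending to $0$.

\section{Upper Bounds on the Memory}\label{s:upper}

Our first goal is the implication (c)$\Rightarrow$(a) in Theorems~\ref{t:positional} and~\ref{t:local}. In both theorems, (a)$\Rightarrow$(b) is trivial.

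\begin{proposition}\label{p:upper}
Let $W=\bigcup_{U\in\mathcal U}\WF(U)$, where $\mathcal U$ is a family of open convex subsets of $P$. In every arena there are a set $T$ of nodes and a strategy of Eve with locally finite memory such that this strategy wins from all nodes of $T$, and Adam wins from all other nodes. If $\mathcal U$ consists of caps, the strategy can be chosen positional.
\end{proposition}

The proof combines three known ideas. Strict mean-payoff conditions are unions of tilted energy conditions~\cite{os}. Prefix-independent conditions can be handled by peeling the graph into a transfinite sequence of layers~\cite{zielonka,ohlmann}. Finally, when colors act monotonically on a partial order, it is enough to keep one memory state for each extremal element that is relevant at the current node~\cite{cfh,kozachinskiy,co}. For energy conditions, these elements are finite in number by Dickson's lemma, as in~\cite{velner6}.

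\begin{proof}
We may assume that $W\neq\varnothing$.

\textbf{Reduction to energy conditions.} For $g\colon C\to\mathbb{Z}^r$ and a finite word $u$, let $g(u)$ be the sum of $g$ over the letters of $u$. Define the prefix-independent condition
\[
\Bnd(g)=\{w\mid\text{there is }e\in\N^r\text{ with }g(w[0,n))\le e\text{ for all }n\}.
\]
Call $g$ \emph{rational} if each of its coordinates has the form $c\mapsto\lceil f'(c)\rceil$, where $f'$ is affine with rational coefficients. We claim that for each $w\in W$ there is a rational $g$ with $w\in\Bnd(g)\subseteq W$, and that $r=1$ suffices if $\mathcal U$ consists of caps.

First let $w\in\WF(H)$ for a cap $H=\{x\in P\mid f(x)<0\}$. Rescale $f$ so that $f\le-4$ on the compact set $\Acc(w)$. Take an affine $f'$ with rational coefficients such that $f+1\le f'\le f+2$ on $P$, and put $g=\lceil f'\rceil$. For every non-empty word $u$,
\[
f(\avg(u))+1\le g(u)/|u|\le f(\avg(u))+3.
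\]
The right inequality gives $w\in\Bnd(g)$, and the left one gives $\Bnd(g)\subseteq\WF(H)$. Next let $w\in\WF(U)$ with $U$ open and convex. Lemma~\ref{l:caps} for $Z=\conv\Acc(w)$ gives caps $H_i\supseteq\Acc(w)$ whose intersection lies in $U$. Take a function $g_i$ for each $H_i$ as before, and let $g=(g_1,\dots,g_m)$. Then $w\in\Bnd(g)\subseteq\WF(U)$, which proves the claim.

There are countably many rational functions. So $W=\bigcup_{g\in G}\Bnd(g)$ for a countable set $G$, which consists of functions into $\mathbb{Z}$ in the case of caps.

\textbf{Layers.} Let $R$ be a set of nodes, $v\notin R$, and let $g\in G$ have $r$ coordinates. A vector $e\in\N^r$ is an \emph{$(R,g)$-credit} of $v$ if Eve has a strategy with the following property: every finite play with it that starts at $v$ and has no node in $R$ spells a word $u$ with $g(u)\le e$.

We define disjoint non-empty sets $T_\alpha$ by transfinite recursion. Write $T_{<\alpha}=\bigcup_{\beta<\alpha}T_\beta$. If for some $g\in G$ a node outside $T_{<\alpha}$ has a $(T_{<\alpha},g)$-credit, then fix one such $g$, call it $g_\alpha$, and let $T_\alpha$ be the set of all nodes outside $T_{<\alpha}$ that have a $(T_{<\alpha},g_\alpha)$-credit. Otherwise stop and put $T=T_{<\alpha}$.

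\textbf{Adam wins outside $T$.} No node $v\notin T$ has a $(T,g)$-credit for any $g\in G$. Safety games are determined~\cite{gs}. Hence, for all $g$ and $e$, Adam can force from $v$ a finite play that has no node in $T$ and spells a word $u$ with $g(u)\not\le e$. He goes through an enumeration of all pairs $(g,N)\in G\times\N$. For each pair he forces such a play from the current node. He takes $e$ so large that afterwards some coordinate of the $g$-sum of the whole history exceeds $N$. The resulting infinite play spells a word outside every $\Bnd(g)$.

\textbf{Eve wins in $T$.} For $v\in T_\alpha$, list the minimal $(T_{<\alpha},g_\alpha)$-credits of $v$ as $e(v,0),\dots,e(v,k_v-1)$. The list is finite by Dickson's lemma, and every such credit of $v$ is above one of its members. In the case of caps, $k_v=1$. For $v\notin T$, put $k_v=1$.

Let $v\in T_\alpha$ and $i<k_v$. Call an edge $(v,c,v')$ \emph{safe for $i$} if either $v'\in T_{<\alpha}$, or $v'\in T_\alpha$ and
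\begin{equation}\label{e:safe}
g_\alpha(c)+e(v',i')\le e(v,i)\quad\text{for some }i'<k_{v'}.
\end{equation}
Take a strategy witnessing the credit $e(v,i)$. We claim that the first edge $(v,c,v')$ of any play with it from $v$ is safe for $i$. Indeed, suppose that $v'\notin T_{<\alpha}$. Then $e(v,i)-g_\alpha(c)$ is non-negative, and the continuation of the strategy shows that it is a $(T_{<\alpha},g_\alpha)$-credit of $v'$. So $v'\in T_\alpha$ and \eqref{e:safe} holds. Thus, some edge from $v$ is safe for $i$ if $v$ is Eve's node, and all of them are if $v$ is Adam's node.

The memory structure has states $\N$ and initial state $0$. If it is in state $i$ and reads an edge which is safe for $i$ and stays in the same layer, it goes to a state $i'$ given by \eqref{e:safe}. In all other cases it goes to $0$. So the state at a node $v$ is always below $k_v$. In $T$, Eve takes an edge which is safe for the current state. At each node outside $T$ she takes a fixed edge. This strategy has locally finite memory, and in the case of caps it uses only the state $0$.

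Along a play from $T$, the index of the layer never increases, so eventually it is a constant $\alpha$. Suppose that this happens at a node $v$ in state $i$. Summing up \eqref{e:safe}, we see that from this moment on the partial sums of $g_\alpha$ are at most $e(v,i)$. Hence the play spells a word in $\Bnd(g_\alpha)\subseteq W$.
\end{proof}

We turn to finite arenas. A set of infinite words is \emph{closed under interleaving} if it contains $u_1u_2u_3\ldots$ whenever it contains the infinite words $u_1u_3u_5\ldots$ and $u_2u_4u_6\ldots$, where the $u_i$ are finite words. We use a theorem of Kopczy\'{n}ski~\cite{kop06}: if a condition is prefix-independent and its complement is closed under interleaving, then every finite arena has an optimal positional strategy of Eve, and Adam wins from all nodes from which this strategy does not.

\begin{proposition}\label{p:finitearenas}
If $A\subseteq P$ is co-convex, then $\WF(A)$ is positional over finite arenas. In these arenas, the same player wins $\WF(A)$ and $\WF'(A)$ from each node.
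\end{proposition}

\begin{proof}
The complement of $\WF'(A)$ is $\WF(P\setminus A)$. The average of a prefix of an interleaving is a convex combination of the averages of prefixes of the two words. Passing to subsequences, we see that each cluster point of the interleaving is a convex combination of cluster points of the two words. So, as observed in~\cite{kop06}, the theorem applies to $\WF'(A)$. Let $S$ be the positional strategy that it provides. Since $\WF(A)\subseteq\WF'(A)$, it remains to show that if $S$ wins $\WF'(A)$ from $v$, then it wins $\WF(A)$ from $v$.

Consider an infinite play with $S$ from $v$, spelling $w$, and let $x\in\Acc(w)$. The play eventually stays in one strongly connected component $\Gamma$ of the graph of edges allowed by $S$. Every finite path in $\Gamma$ splits into simple cycles and fewer than $|V|$ other edges. By Lemma~\ref{l:mix}, $x$ lies in the convex hull of the averages of the simple cycles of $\Gamma$.

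Fix a node $q$ of $\Gamma$, and let $B$ be the set of words spelled by non-empty paths from $q$ to $q$ in $\Gamma$. Such a path can go around any given cycle of $\Gamma$ arbitrarily many times. So $x$ lies in the closed convex hull of the averages of the words in $B$. By Lemma~\ref{l:steer} with the single menu $B$, some infinite path in $\Gamma$ spells a word $w'$ with $\Acc(w')=\{x\}$. This path is a suffix of a play with $S$ from $v$. Therefore $w'\in\WF'(A)$, that is, $x\in A$.
\end{proof}

\section{Lower Bound for Locally Finite Memory}\label{s:local}

The next statement is the implication (b)$\Rightarrow$(c) of Theorem~\ref{t:local}.

\begin{proposition}\label{p:local}
Let $W$ be an average condition with locally finite memory over binary arenas. For every $w\in W$ there is an open convex $U\subseteq P$ with $w\in\WF(U)\subseteq W$.
\end{proposition}

We build an arena in which Eve wins by spelling $w$ piece by piece. She has to remember where the previous piece ended. Adam decides where the next one ends, and each piece is followed by a small perturbation. If Eve can remember only finitely many positions, the perturbations do not fade, and Adam can steer the average anywhere near $\conv\Acc(w)$.

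\begin{proof}
If $W=C^\omega$, take $U=P$. Otherwise, fix a word $z\in C^\omega\setminus W$. Put $X=\Acc(w)$ and $Z=\conv X$, and let $K$ be the set of vertices of $P$.

\textbf{The arena.} Let $(x_l,c_l)_{l\ge1}$ list a countable dense subset of $X\times K$, with each element listed infinitely often. Choose integers $t_l$ such that
\[
t_1\ge2,\qquad t_{l+1}\ge2t_l,\qquad\|\avg(w[0,t_l))-x_l\|\le1/l.
\]
Then every element of $X\times K$ is a cluster point of the sequence $\big(\avg(w[0,t_l)),c_l\big)$. For $1\le j<l$, define the \emph{block}
\[
b_{j,l}=z[0,j)\cdot w[t_j,t_l)\cdot c_l^{\lceil t_l/j\rceil}.
\]

Eve has nodes $p_0,p_1,\ldots$ and edges $(p_j,z_j,p_{j+1})$. For every $j\ge1$, an infinite path spelling $w_{t_j}w_{t_j+1}\ldots$ starts at $p_j$. We call it \emph{exit $j$}. All its nodes after $p_j$ are Adam's. For every $l>j$, consider the node of exit $j$ that is reached after spelling $w[t_j,t_l)$. From it we add a path to $p_0$ spelling $c_l^{\lceil t_l/j\rceil}$. This arena is binary, and a round trip from $p_0$ spells a block.
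\begin{center}
\begin{tikzpicture}[>=stealth]
\node[draw,circle] (p0) at (0,0) {$p_0$};
\node[draw,circle] (pj) at (4.5,0) {$p_j$};
\node (d1) at (9,0) {$\cdots$};
\node[draw,minimum size=7mm] (a) at (4.5,-2.2) {};
\node (d2) at (9,-2.2) {$\cdots$};
\draw[->,thick] (p0) -- node[above]{$z[0,j)$} (pj);
\draw[->,thick] (pj) -- node[above]{$z_jz_{j+1}\ldots$} (d1);
\draw[->,thick] (pj) -- node[right]{$w[t_j,t_l)$} (a);
\draw[->,thick] (a) -- node[above]{$w_{t_l}w_{t_l+1}\ldots$} (d2);
\draw[->,thick] (a) -- node[below left]{$c_l^{\lceil t_l/j\rceil}$} (p0);
\end{tikzpicture}
\end{center}

\textbf{Eve wins from $p_0$.} She first takes exit $1$. After a block $b_{j,l}$, she takes exit $l$. If Adam stays in some exit forever, the play has a common suffix with $w$, so she wins. Otherwise, the play spells $b_{j_1,j_2}b_{j_2,j_3}\ldots$ with $1=j_1<j_2<\cdots$. Up to a finite prefix, this is the word obtained from $w$ by inserting, for each $s\ge2$,
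\[
r_s=\lceil t_{j_s}/j_{s-1}\rceil+j_s
\]
letters after $w[0,t_{j_s})$. Since $j_{s-1}\to\infty$ and $t_l\ge2^l$, we have $r_s=o(t_{j_s})$. Since $t_{j_2}+\dots+t_{j_s}\le2t_{j_s}$, we also have $r_2+\dots+r_s=o(t_{j_s})$. A prefix that reaches the insertion number $s$ has length at least $t_{j_s}$. So the inserted letters have density $0$, and the set of cluster points is $X$. As $W$ is an average condition, Eve wins.

\textbf{Finitely many exits.} By assumption, some strategy $S$ with locally finite memory wins from $p_0$. In a play with $S$ from $p_0$, every visit to $p_0$ is followed by taking an exit, since otherwise the play would end with $z\notin W$. Until the exit only Eve moves, so the exit is determined by the memory state at $p_0$. Hence the set $J$ of exits taken in these plays is non-empty and finite. To exit $j$, Adam can answer with any block from $B_j=\{b_{j,l}\mid l>j\}$. Let $Q_j$ be the closed convex hull of the averages of these blocks.

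Fix $j$ and put $\eta=1/(j+1)$. Take $(x,c)\in X\times K$, and let $l\to\infty$ along a subsequence on which $\big(\avg(w[0,t_l)),c_l\big)\to(x,c)$. The words $z[0,j)$ and $w[0,t_j)$ do not depend on $l$, so $\avg(b_{j,l})\to(1-\eta)x+\eta c$. Taking convex hulls, we get
\[
Q_j\supseteq(1-\eta)Z+\eta P.
\]

We claim that $Q_j$ is a neighborhood in $P$ of every $x\in Z$. Describe the polytope $P$ by finitely many affine inequalities $\varphi\le0$. For $y\in P$, put $y'=x+(y-x)/\eta$. If $\varphi(x)=0$, then $\varphi(y')=\varphi(y)/\eta\le0$. If $\varphi(x)<0$, then $\varphi(y')<0$ whenever $y$ is close enough to $x$. So for all $y\in P$ near $x$ we have $y'\in P$, and hence $y=(1-\eta)x+\eta y'\in Q_j$.

\textbf{Conclusion.} Since $J$ is finite and $Z$ is compact, there is $\eps>0$ with
\[
U=\{y\in P\mid\dist(y,Z)<\eps\}\subseteq\bigcap_{j\in J}Q_j.
\]
The set $U$ is open and convex, and $w\in\WF(U)$. Take any $w'\in\WF(U)$. As $P\setminus U$ is compact, all but finitely many averages of prefixes of $w'$ lie in $U$. Drop an initial segment containing the exceptions, and use the rest as the sequence $(y_r)$ in Lemma~\ref{l:steer}. We obtain a play with $S$ from $p_0$ that spells a word $w''$ with $\Acc(w'')=\Acc(w')$. Since $S$ wins, $w''\in W$. Therefore $w'\in W$.
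\end{proof}

\section{Lower Bound for Finite Memory}\label{s:finite}

It remains to prove the implication (b)$\Rightarrow$(c) of Theorem~\ref{t:positional}.

\begin{proposition}\label{p:finite}
Let $W$ be an average condition with finite memory over binary arenas. For every $w\in W$ there is a cap $H$ with $w\in\WF(H)\subseteq W$.
\end{proposition}

This time we offer Eve one cycle from each cap of Lemma~\ref{l:caps}. She wins by mixing the cycles in the right proportions. Their lengths, however, are so different that a finite automaton cannot mix them: the longest cycle that it keeps using determines the average. This lets Adam sweep an entire cap with the average of a winning play.

\begin{proof}
By Proposition~\ref{p:local}, there is an open convex $U$ with $w\in\WF(U)\subseteq W$. Apply Lemma~\ref{l:caps} to $Z=\conv\Acc(w)$ and $U$. We get caps $H_1,\dots,H_m\supseteq\Acc(w)$ and a compact convex $Z'\subseteq U$. It is enough to find $i$ with $\WF(H_i)\subseteq W$.

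\textbf{The arena.} Choose tuples $(y_{n,1},\dots,y_{n,m})\in H_1\times\dots\times H_m$ for $n\ge1$, so that every element of this product is a cluster point of the sequence of tuples. Fix $c\in C$. Caps are open, so by Lemma~\ref{l:words}(b) we can successively choose words $u_{n,1},\dots,u_{n,m}$, all starting with $c^{m+1}$, such that
\begin{equation}\label{e:cycles}
\avg(u_{n,i})\in H_i,\qquad\|\avg(u_{n,i})-y_{n,i}\|\le\frac1n,\qquad|u_{n,i}|\ge n\,|u_{n,i'}|\ \text{ for }i'<i.
\end{equation}
By Lemmas~\ref{l:caps} and~\ref{l:words}(a), some non-empty concatenation $s_n$ of copies of $u_{n,1},\dots,u_{n,m}$ has $\avg(s_n)\in Z'$. Put $\ell_n=|s_1|+\dots+|s_n|$.

For each $n\ge1$, the arena has a node $a_n$ of Adam and nodes $q_{n,1},\dots,q_{n,m}$ of Eve. They are connected as follows:
\begin{itemize}
\item there are edges $a_n\to q_{n,1}\to\dots\to q_{n,m}$, all of color $c$;
\item a path from $q_{n,i}$ to $a_n$ spells $u_{n,i}$ without its first $i$ letters;
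\item a path from $a_n$ to $a_{n+1}$, called the \emph{bridge}, spells $s_n^{(n+1)\ell_{n+1}}$.
\end{itemize}
This arena is binary. At $a_n$, Adam either takes the bridge or starts a \emph{round}. In a round, Eve picks an index $i$, and the token returns to $a_n$ after spelling $u_{n,i}$. The rounds at $a_n$ and the bridge after them form \emph{stage $n$}.

\textbf{Eve wins from $a_1$.} In stage $n$, she picks indices periodically, so that the rounds spell a prefix of $s_n^\omega$. Consider a prefix of a play that ends in stage $n$. It splits into complete copies of $s_1,\dots,s_n$ and at most $2\ell_n$ other letters. These come from one incomplete copy in the rounds of each stage and one on the current bridge. For $n\ge2$, the prefix contains the previous bridge, so its length is at least $n\ell_n$. Thus the fraction of the other letters tends to $0$, whether the play has finitely or infinitely many stages. By Lemma~\ref{l:mix}, all cluster points lie in $Z'$. So the play spells a word in $\WF(U)\subseteq W$.

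\textbf{Sweeping a cap.} By assumption, a strategy $S$ with some finite number $k$ of memory states wins from $a_1$. We construct a play with $S$, stage by stage.

Suppose that the play has arrived at $a_n$, and see what happens if Adam keeps starting rounds. The memory state at $a_n$ determines the next round and the state after it. So the sequence of indices picked by $S$ is eventually periodic, with a period of at most $k$ rounds. Let $i(n)$ be the largest index in the period, and let $\pi_n$ be the word spelled during one period. By \eqref{e:cycles}, the rounds with smaller indices occupy at most $k|u_{n,i(n)}|/n\le k|\pi_n|/n$ positions of $\pi_n$. Lemma~\ref{l:mix} and \eqref{e:cycles} give
\[
\|\avg(\pi_n)-y_{n,i(n)}\|\le\frac{Dk+1}{n}.
\]
As the rounds go on, the average of the whole play converges to $\avg(\pi_n)$. Adam waits for a return to $a_n$ at which this average is within $(Dk+2)/n$ of $y_{n,i(n)}$, and then takes the bridge.

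Let $w'$ be the word spelled by the resulting play. Since $S$ wins, $w'\in W$. We claim that $H_i\subseteq\Acc(w')$ for some $i$. Otherwise, pick $y_i\in H_i\setminus\Acc(w')$ for every $i$. Let $n\to\infty$ along a subsequence on which $(y_{n,1},\dots,y_{n,m})\to(y_1,\dots,y_m)$ and $i(n)$ is a constant $i$. Along it, the averages at the moments when Adam takes the bridge converge to $y_i$. This contradicts $y_i\notin\Acc(w')$.

Finally, apply Proposition~\ref{p:local} to $w'$. It gives a set $U'\supseteq\Acc(w')\supseteq H_i$ with $\WF(U')\subseteq W$. Hence $\WF(H_i)\subseteq W$.
\end{proof}

\section{Consequences of the Classification}\label{s:cons}

\begin{proof}[Proof of Theorem~\ref{t:geometric}]
(a) Sufficiency is Proposition~\ref{p:finitearenas}. If $A$ is not co-convex, there are $x,y\in C\setminus A$ such that the segment between them contains a point $p\in A$. Take a single node of Eve with two loops, colored $x$ and $y$. Both positional strategies lose. But Eve wins, because by Lemma~\ref{l:steer} some $w\in\{x,y\}^\omega$ has $\Acc(w)=\{p\}$.

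(b) Since $\Acc(w)$ is connected, $\WF(A)$ is the union of the conditions $\WF(A_0)$ over the components $A_0$ of $A$. The components of an open subset of $P$ are open. So sufficiency follows from Theorem~\ref{t:local}.

Conversely, let $\WF(A)=\bigcup_{U\in\mathcal U}\WF(U)$ with all $U$ open and convex. Applying \eqref{e:realize} to single points, we get $A=\bigcup\mathcal U$. So $A$ is open. Any two points of one component of $A$ are joined by a polygonal path in $A$. By \eqref{e:realize}, this path lies in a single $U\in\mathcal U$. Hence the segment between the two points lies in $A$, and therefore in their component.

(c) If $\WF(A)$ is positional over all arenas, then (a) and (b) apply. Conversely, let $A$ satisfy both requirements, and let $w\in\WF(A)$. The set $\Acc(w)$ lies in one convex component of $A$. So $\conv\Acc(w)$ and $P\setminus A$ are disjoint compact convex sets. Separating them strictly, we get a cap $H$ with $\Acc(w)\subseteq H\subseteq A$ (if $A=P$, take $H=P$). Thus $\WF(A)$ is a union of conditions $\WF(H)$ for caps $H$, and Theorem~\ref{t:positional} applies.
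\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:decide}]
A constraint on a $\liminf$ is a constraint on the $\limsup$ of the opposite function. So the given condition $W$ is a Boolean formula $\Phi$ in the signs of the numbers $\max_{x\in\Acc(w)}f_i(x)$, for some affine $f_1,\dots,f_q$ with rational coefficients. For a tuple $\bar x=(x_1,\dots,x_q)\in P^q$, put
\[
\mu_i(\bar x)=\max_jf_i(x_j),\qquad R(\bar x)=\{x\in P\mid f_i(x)\le\mu_i(\bar x)\text{ for all }i\}.
\]
Call $\bar x$ \emph{good} if $\Phi$ holds for the numbers $\mu_i(\bar x)$.

For a word $w$, let $\bar x$ consist of points where $f_1,\dots,f_q$ attain their maxima on $\Acc(w)$. Then $\Acc(w)\subseteq R(\bar x)$, and $w\in W$ if and only if $\bar x$ is good. In the other direction, for every $\bar x$ both $\conv\{x_1,\dots,x_q\}$ and $R(\bar x)$ have the form $\Acc(w)$ by \eqref{e:realize}. The corresponding words are in $W$ if and only if $\bar x$ is good.

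It follows that, for a cap $H$, we have $\WF(H)\subseteq W$ if and only if all tuples in $H^q$ are good. So Theorem~\ref{t:positional}(c) is equivalent to the following statement: for every good $\bar x$ there is a cap $H\supseteq R(\bar x)$ such that all tuples in $H^q$ are good. This is a first-order sentence about the ordered field of reals, and it can be computed from the input. Its truth is decidable by Tarski's theorem~\cite{tarski}.
\end{proof}

\end{document}
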